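\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ss}{\mathbf S}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\epsilon}
\newcommand{\Oo}{\mathscr O}
\newcommand{\W}{\mathscr W}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\R}{\mathscr R}
\newcommand{\K}{\mathscr K}
\newcommand{\Pp}{\mathscr P}
\newcommand{\Cc}{\mathscr C}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\shom}{\mathscr{H}\!om}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sol}{Sol}
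\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{HH}

\title{Nonabelian Hodge theory and formality for Lagrangian branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $(X,\sigma)$ be a holomorphic symplectic manifold. We prove that the deformation quantisation modules attached to semisimple local systems on compact K\"ahler Lagrangian submanifolds span a formal dg category. The local systems need not be unitary, and the Lagrangians need not be orientable or meet cleanly. We also deform the corresponding Higgs bundles to coherent sheaves on $X$, prove that these span a formal dg category, and identify the two categories. An example shows that formality can fail for simple modules with singular support.
\end{abstract}

\section{Introduction}

Let $(X,\sigma)$ be a holomorphic symplectic manifold of dimension $2n$. A \emph{K\"ahler Lagrangian} is a compact connected Lagrangian submanifold of $X$ which admits a K\"ahler metric. The main theorems of Mladenov \cite[Theorems 1.1.1 and 1.2.1]{Ml26} concern countably many orientable K\"ahler Lagrangians with clean pairwise intersections. They assert that the square roots $K_L^{1/2}$ span a formal dg category, and that so do their quantisations.

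This is a Lagrangian form of the formality of K\"ahler manifolds \cite{DGMS}, which Simpson \cite{Si92} extended to coefficients in any semisimple local system. We prove the corresponding extension for Lagrangians. We make no assumption on their number, orientability or intersections.

\subsection{Lagrangian D-branes}

Fix a locally constant $2$-cocycle $\beta$ on $X$ with values in $\mathrm U(1)$. All modules on $X$ are twisted by $\beta$; the main case is $\beta=1$. A \emph{twisted local system} $E$ on a Lagrangian $L$ is one twisted by $\beta|_L$ and by the sign cocycle of the local square roots of $K_L$. If $\beta=1$ and a global square root is chosen, this is an ordinary local system.

\begin{theorem}\label{higgs}
Let $E$ be a semisimple twisted complex local system on a K\"ahler Lagrangian $L$, with Higgs bundle $(\mathscr F,\phi)$. One can attach to each such $(L,E)$ a coherent $\Oo_X\ps\e$-module $\mathscr H_E$ without $\e$-torsion so that the following hold.
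\begin{enumerate}
\item We have $\mathscr H_E/\e=K_L^{1/2}\otimes\mathscr F$, and modulo $\e^2$ the ideal of $L$ acts by $\e\phi$. If $E$ is unitary, then $\mathscr H_E=(K_L^{1/2}\otimes\mathscr F)\ps\e$.
\item The dg category with objects all the $\mathscr H_E$ and morphisms $\RHom(\mathscr H_E,\mathscr H_{E'})[\e^{-1}]$ is formal.
\end{enumerate}
\end{theorem}

To first order, $\mathscr H_E$ is supported on the spectral variety of $\e\phi$, which may be singular or non-reduced. The unitary case gives a statement on $X$ itself.

\begin{corollary}\label{flat}
Fix $\eta\in\mathrm{Pic}(X)\otimes\Q$. Consider all vector bundles $\mathscr F$, on all K\"ahler Lagrangians $L$, which admit a projectively flat Hermitian metric and satisfy
\[c_1(\mathscr F)/\mathrm{rk}\,\mathscr F=\tfrac12c_1(K_L)+c_1(\eta)|_L\quad\text{in }H^2(L,\Q).\]
They span a formal full dg subcategory of $\mathbf D^{\mathrm b}_{\mathrm{dg}}(X)$.
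\end{corollary}

Taking $\eta=0$ and $\mathscr F=K_L^{1/2}$ recovers \cite[Theorem 1.1.1]{Ml26}. For a non-orientable example, let $X$ be the variety of lines of a cubic fourfold. The Fano surfaces of the smooth hyperplane sections have canonical bundle $\Oo(1)$, so their structure sheaves span a formal category.

\subsection{Deformation quantisation}

Let $\W$ be the canonical deformation quantisation algebroid of $X$ over $\C\ls\hbar$ \cite{PS}, twisted by $\beta$. The regular holonomic $\W$-modules along a Lagrangian submanifold $L$ are the modules $\D_E=\D_L\otimes E$, where $\D_L$ quantises $K_L^{1/2}$ and $E$ is a twisted local system over $\C\ls\hbar$ \cite{DS}. The quantised orientations of \cite{Ml26} have rank one.

\begin{theorem}\label{dq}
The modules $\D_E$, for all K\"ahler Lagrangians $L$ and all semisimple twisted local systems $E$ over $\C\ls\hbar$ on $L$, span a formal dg category.
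\end{theorem}

The two theorems are linked by a nonabelian Hodge correspondence.

\begin{theorem}\label{corr}
Let $E_1,\dots,E_r$ be semisimple twisted complex local systems on K\"ahler Lagrangians, and put $\hbar=\e$. Over $\C\ls{\e^{1/m}}$, for some $m$, the dg categories spanned by the $\D_{E_i}$ and by the $\mathscr H_{E_i}$ are quasi-isomorphic, with $\D_{E_i}$ corresponding to $\mathscr H_{E_i}$.
\end{theorem}

Neither semisimplicity nor smoothness can be dropped from Theorem \ref{dq}.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item The three terms of a non-split short exact sequence of $\W$-modules never span a formal category.
\item There are two projective Lagrangian surfaces meeting cleanly, and a simple holonomic $\W$-module $\mathscr M$ supported on their union, such that $\RHom(\mathscr M,\mathscr M)$ is not formal.
\end{enumerate}
\end{proposition}

The ambient manifold in (2) is not K\"ahler. We do not know whether all semisimple holonomic modules with compact support span a formal category when $X$ is K\"ahler.

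\subsection{Context}

A single orientation was treated in \cite{Ml24}. On projective K3 surfaces, formality for polystable sheaves is due to Budur and Zhang \cite{BZ}. The slope condition in Corollary \ref{flat} is of the kind found by Baranovsky and Chen \cite{BC} for quantisability. The passage from Higgs bundles to Lagrangian sheaves goes back to Donagi, Ein and Lazarsfeld \cite{DEL}.

We do not use the formality theorems of \cite{Ml26}. Their proof compares quantised morphisms with a virtual de Rham category, and that comparison cannot be multiplicative as stated. If two Lagrangians meet transversally at a point, the product of the two sheaves $\mathscr E\!xt^n$ lands in $\mathscr E\!xt^{2n}=0$, whereas the global product is perfect by Serre duality.

Our strategy is Kaledin's twistor argument \cite{Ka}: the obstructions to formality are sections of negative bundles on $\mathbf P^1$. Two constructions replace the hyperk\"ahler metric. First, we glue the quantised category to its complex conjugate by a sheaf of semiclassical microfunctions. This is a microlocal form of Kashiwara's conjugation \cite{Kas}; for abelian categories, a real structure also follows from \cite{CKNS}. Second, we deform the twistor line of a harmonic bundle from $T^*L$ to $X$. This is needed in the non-unitary case, because a $\lambda$-connection on $L$ does not itself define a module on $X$. Our use of the $V$-filtration and of $\hbar\partial_\hbar$ follows \cite{SS,GS}, and purity comes from the theory of twistor $\mathscr D$-modules.

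\subsection{Plan}

Section \ref{s2} contains the formality criteria. Section \ref{s3} constructs lattices in the morphism complexes, and Section \ref{s4} constructs the conjugation. Twistor lines and purity are treated in Section \ref{s5}. The results above are proved in Section \ref{s6}.

\section{$A_\infty$-categories}\label{s2}

\subsection{Kaledin classes}

Let $(H,m)$ be a minimal $A_\infty$-category with free morphism modules over a $\Q$-algebra, and suppose that $m_3=\dots=m_{k-1}=0$. Then $m_k$ is a Hochschild cocycle of the graded category $H$, of arity $k$ and degree $2-k$. Its class $[m_k]\in\HH^{k,2-k}(H)$ is a multiple of the truncated Kaledin class, and has two standard properties \cite{Ka,Lu}.
\begin{itemize}
\item[(K1)] The linear term of an $A_\infty$-isomorphism between two such structures matches the classes $[m_k]$.
\item[(K2)] If $[m_k]=0$, then $m_k$ is removed by an isotopy which is the identity in arities below $k-1$.
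\end{itemize}
So $(H,m)$ is formal if and only if the $m_k$ can be removed successively.

\begin{lemma}\label{finite}
Let $\mathcal C$ be a dg category over a field of characteristic zero, whose morphism complexes have finite-dimensional cohomology. If every full subcategory on finitely many objects is formal over some field extension, then $\mathcal C$ is formal.
\end{lemma}
\begin{proof}
Suppose $m_3,\dots,m_{k-1}$ have been removed. By (K1), $m_k$ is a coboundary on each finite subcategory after a field extension, hence before it. Its primitives form an inverse system of non-empty finite-dimensional affine spaces. Such a system has non-empty limit, so (K2) applies.
\end{proof}

\subsection{A twistor criterion}

Let $\Delta=\{|\lambda|\le1\}$, with boundary $\Ss$. Write $O_\Sigma$ for the ring of functions holomorphic near a compact set $\Sigma\subset\C$, and put $g^\dagger(\lambda)=\overline{g(-1/\bar\lambda)}$. Let $\rho=\e^{1/m}$, with $\rho^\dagger=\rho$, and set
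\[\kk=\C\ls\rho,\qquad P_+=O_\Delta\ls\rho,\qquad P_-=P_+^\dagger,\qquad P_0=O_\Ss\ls\rho.\]
A \emph{twistor structure} over $\kk$ consists of finite free $P_\pm$-modules $H_\pm$ and an isomorphism $\tau:H_-\otimes P_0\to H_+\otimes P_0$. It is \emph{pure of weight $w$} if $\tau=\lambda^w$ in suitable bases. The same definitions apply over $\C\ps\rho$ and over $\C$; in the last case purity means being a sum of copies of $\Oo_{\mathbf P^1}(w)$.

A morphism from weight $w$ to weight $w+d$ is a matrix of polynomials in $\lambda$ of degree at most $d$. Over $\C\ps\rho$, purity can be checked modulo $\rho$, because $O_\Ss=O_\Delta+O_\Delta^\dagger$ lets one correct the bases order by order.

\begin{proposition}\label{crit}
Let $A_\pm$ be dg categories over $P_\pm$ on the same finite set of objects, whose cohomologies $H_\pm$ are free of finite rank. Let $\ell$ be an indeterminate and $\tau:H_-\otimes P_0[\ell]\to H_+\otimes P_0[\ell]$ a graded isomorphism. Assume:
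\begin{enumerate}
\item for some $\ell_0\in\C$, the map $\tau|_{\ell=\ell_0}$ makes each $H^p$ pure of weight $p$;
\item at each $\lambda\in\Ss$, the map $\tau$ is induced by a quasi-isomorphism between the fibres of $A_\pm$, after extending scalars to a ring containing $\kk[\ell]$.
\end{enumerate}
Then $A_+$ is quasi-isomorphic to $H\otimes P_+$ for a graded $\kk$-linear category $H$.
\end{proposition}
\begin{proof}
By (2), $\tau$ respects composition. At $\ell=\ell_0$, composition is therefore a morphism between pure structures of equal weight, and so is constant. Thus $H_\pm=H\otimes P_\pm$ as graded categories, with $\tau|_{\ell=\ell_0}=\lambda^p$ on $H^p$.

Choose minimal models $m^\pm$, and suppose $m^\pm_3,\dots,m^\pm_{k-1}$ have been removed. By (2) and (K1), $\tau$ carries $[m_k^-]$ to $[m_k^+]$ at each $\lambda\in\Ss$, identically in $\ell$. Putting $\ell=\ell_0$ gives $[m_k^+]=\lambda^{2-k}[m_k^-]$ in $\HH^{k,2-k}(H)\otimes P_0$. Since $P_+\cap\lambda^{2-k}P_-=0$ for $k\ge3$, both classes vanish, and (K2) applies.
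\end{proof}

\section{Deformation quantisation and perverse sheaves}\label{s3}

We now fix finitely many K\"ahler Lagrangians $L_i$, not necessarily distinct, with union $\Lambda$.

\subsection{Charts}

A \emph{chart} is a system of Darboux coordinates $(x,\xi)$ near a point of $\Lambda$ in which each $L_i$ present is a graph $\xi=df_i(x)$, with the $f_i$ chosen so that $f_i=f_j$ on $L_i\cap L_j$. This can be arranged because a function is locally constant on its critical locus. Subtracting $f_i$ from all the functions gives a chart \emph{adapted} to $L_i$, that is, one with $f_i=0$.

In a chart, the lattice $\W(0)\subset\W$ consists of symbols $\sum_{k\ge0}\hbar^ka_k(x,\xi)$. It acts on $G_f(0)=\Oo\ps\hbar e^{f/\hbar}$ with $\xi=\hbar\partial_x$. We put $G_f=G_f(0)[\hbar^{-1}]$.

We recall the gluing from \cite{PS,DS}; see also \cite{GS}. It is given by quantised symplectic transformations $\Phi_{ab}$ and elements $w_{abc}\in1+\hbar\W(0)$, which we twist by $\beta$. If the fibres of two charts are transverse, the change of chart has a generating function $g$, and $\Phi_{ab}$ is conjugation by
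\begin{equation}\label{T}
T_{ab}u=(2\pi\hbar)^{-n/2}\int\kappa(x,y,\hbar)\,e^{g(x,y)/\hbar}u(y)\,dy,\qquad\kappa=\det(\partial_x\partial_yg)^{1/2}+O(\hbar).
\end{equation}
The integral is evaluated by formal stationary phase. In general, $T_{ab}$ is locally a composite of two such operators, through a generic third chart.

One choice of the additive constant in $g$ makes $T_{ab}$ identify the two modules $G_{f_i}(0)$ for every $i$. This identification is defined up to sign, and modulo $\hbar$ it is the change of coordinates on half-forms on $L_i$. We have $T_{ab}T_{bc}=\pm w_{abc}T_{ac}$. Hence the $G_{f_i}(0)$ glue to a twisted module $\D_{L_i}(0)$, with localisation $\D_{L_i}$.

The operator $\theta=\hbar\partial_\hbar$ acts on $G_f$. Differentiating \eqref{T} shows that $T_{ab}\theta T_{ab}^{-1}-\theta$ lies in $\W$ and is independent of $i$. So the $\D_{L_i}$ are modules over an algebroid $\W\langle\theta\rangle$ on $\Lambda$, which is free over $\W$. On injective resolutions over it, the commutator with $\theta$ is a derivation of the dg category of $\W$-linear maps, independent of the chart.

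\subsection{Families}

Let $\Sigma$ be $\Delta$, $\Ss$ or a point of $\Delta$. Let $\Oo^\Sigma$ be the sheaf whose sections on $U$ are the functions holomorphic near $U\times\Sigma$. The substitution $\hbar=\e\lambda$ gives an algebroid $\W^\Sigma(0)$ with symbols in $\Oo^\Sigma\ps\e$, and its localisation $\W^\Sigma$. The fibre at $\lambda=1$ is $\W(0)$ and the fibre at $\lambda=0$ is $\Oo_X\ps\e$.

Let $\R_i\subset\W^\Sigma|_{L_i}$ be generated by $\W^\Sigma(0)$ and the elements $\e^{-1}a$, where $a\in\W^\Sigma(0)$ vanishes on $L_i$ modulo $\e$. In an adapted chart, it is generated by $\W^\Sigma(0)$ and $\xi/\e=\lambda\partial_x$. The quotient $\R_i/\e$ is the ring of $\lambda$-differential operators on half-forms on $L_i$.

An \emph{$\R_i$-bundle} is an $\e$-complete $\R_i$-module $\E$ without $\e$-torsion whose reduction is locally free of finite rank over $\Oo^\Sigma$. In any chart $\E=\E^\circ e^{f_i/\hbar}$, where $\E^\circ$ is a free $\Oo^\Sigma\ps\e$-module with a flat $\lambda$-connection. If $0\notin\Sigma$, taking flat sections is an equivalence $\E\mapsto\Sol\E$ with twisted local systems of free $O_\Sigma\ps\e$-modules. Its inverse is the completed tensor product with $\D_{L_i}(0)$.

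The Spencer complex of $\E^\circ$ is a finite free resolution of $\E$ over $\R_i$. Indeed, it is exact modulo $\e$, and after inverting $\e$ it is the localisation of a deformation over $\W^\Sigma(0)$ of the Koszul complex of $\xi$. Thus $\mathrm R\shom_{\R_i}(\E,-)$ is locally a de Rham complex. We place de Rham complexes in degrees $0,\dots,n$.

\subsection{The $V$-filtration}

Let $f$ be holomorphic and vanish on its critical locus, and put $F_p=\hbar^{-p}G_f(0)$. Saito's microlocal $V$-filtration \cite{Sa94}, completed in $\hbar$, is a decreasing filtration of $G_f$, locally indexed by $\frac1m\Z$. It has the following properties.
\begin{itemize}
\item[(V1)] $V^\alpha$ is stable under $\Oo\ps\hbar$, $\partial_x$ and $\theta$. We have $F_0\subset V^0$ and $\hbar V^\alpha=V^{\alpha+1}$. The $\mathscr D$-module $\gr^\alpha$ is regular holonomic, and $N=\theta-\alpha$ is nilpotent on it. Off the critical locus $V^\alpha=G_f$.
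\item[(V2)] $\bigoplus_{p\ge0}\gr^F_pV^\alpha$ is coherent over the ring of symbols of $\mathscr D$. (The further generator $f/\hbar$ is not needed, since $f$ is integral over its Jacobian ideal.)
\end{itemize}
By compactness, one $m$ serves for all the pairs $(L_i,L_j)$.

Let $\E_j$ be an $\R_j$-bundle, and work along $L_i\cap L_j$ in a chart adapted to $L_i$, with $f=f_j$. Define $V^\alpha\E_j\subset\E_j[\e^{-1}]$ as the $\Oo^\Sigma\ps\e$-span of the products $\lambda^psu$ with $s\in\E_j^\circ$ and $u\in F_p\cap V^\alpha$. Writing $R_F$ for the analytic Rees module in the variable $\lambda$, we have
\begin{equation}\label{grV}
\gr^\alpha\E_j=(\E_j^\circ/\e)\otimes R_F\gr^\alpha G_f.
\end{equation}

\begin{lemma}\label{lattice}
The sheaf $V^\alpha\E_j$ is an $\R_i$-module independent of the adapted chart. For any $\R_i$-bundle $\E_i$, the complex $\mathrm R\shom_{\R_i}(\E_i,V^\alpha\E_j)$ is derived $\e$-complete.
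\end{lemma}
\begin{proof}
First take $\Sigma=\{1\}$ and $\E_j=\D_{L_j}(0)$. Each coordinate $\xi_k$ maps $V^\alpha$ to $V^{\alpha+1}$, and $\W(0)$ preserves $F_p\subset V^{-p}$. Write a symbol as a Taylor polynomial in $\xi$ plus an element of $(\xi)^r\W(0)$ with $r$ large. This shows that $V^\alpha$ is an $\R_i$-module, and it is finitely generated by (V2).

A change of adapted chart changes $\theta$ by an element of $\W$ which maps $\D_{L_i}(0)$ into $\hbar\D_{L_i}(0)$, that is, by an element of $\hbar\R_i$. This does not affect its action on $\gr^\alpha$. The usual uniqueness argument for $V$-filtrations then shows that the two filtrations agree.

The case of a point $\lambda\ne0$ follows by tensoring with $\Sol\E_j$. In general, the quotient by $V^\alpha\E_j$ is $\E_j^\circ\otimes R_F(G_f/V^\alpha)$, which has no $\lambda$-torsion. So membership of $V^\alpha\E_j$ can be tested at the points of $\Ss$, and the first assertion follows.

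For the second, consider in a chart the subcomplex of the de Rham complex whose $k$-forms have a pole of order at most $p+k$ in $\e$. The quotient of two consecutive subcomplexes is a sum of copies of the Koszul complex
\[(\Omega^\bullet\otimes\gr^F_{p+\bullet}V^\alpha\otimes\Oo^\Sigma,\ df\wedge).\]
By (V2) this is locally acyclic for $p\gg0$. So for large $p$ the subcomplex is quasi-isomorphic to the whole complex. Each of its terms lies between $\e^r$ and $\e^{-r}$ times a finite free $\Oo^\Sigma\ps\e$-module, for some $r$, and is therefore derived complete. All these complexes are acyclic off the critical locus, so restricting them to $L_i\cap L_j$ changes nothing.
\end{proof}

Let $\alpha$ run over $[0,1)\cap\frac1m\Z$, and define the derived complete complex of $O_\Sigma\ps\rho$-modules
\[\K(\E_i,\E_j)=\mathrm R\shom_{\R_i}\Big(\E_i,\ \bigoplus_\alpha\e^{-\alpha}V^\alpha\E_j\Big).\]
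Inverting $\rho$ gives $\mathrm R\shom_{\W^\Sigma}(\E_i[\e^{-1}],\E_j[\e^{-1}])$ with $\rho$ adjoined. Its reduction modulo $\rho$ is
\begin{equation}\label{Nalpha}
\bigoplus_\alpha\DR\mathscr N_\alpha,\qquad\mathscr N_\alpha=\shom_{\Oo^\Sigma}(\E_i/\e,\gr^\alpha\E_j).
\end{equation}
At $\lambda=1$, put $\mathscr A_{ij}=\mathrm R\shom_\W(\D_{L_i},\D_{L_j})$ and $\Pp_\alpha=\mathrm R\shom_{\R_i}(\D_{L_i}(0),\gr^\alpha\D_{L_j})$. Then $\Pp_\alpha[n]$ is a perverse sheaf, twisted by signs.

\begin{lemma}\label{split}
There are $\theta$-equivariant morphisms $\Pp_\alpha\to\mathscr A_{ij}$ which induce an isomorphism $\bigoplus_\alpha\Pp_\alpha\otimes\C\ls\hbar\simeq\mathscr A_{ij}$. If $0\notin\Sigma$, they also induce
\begin{equation}\label{dec}
\K(\E_i,\E_j)\simeq\bigoplus_\alpha\e^{-\alpha}\,\Pp_\alpha\otimes_\C\shom(\Sol\E_i,\Sol\E_j)[\rho].
\end{equation}
\end{lemma}
\begin{proof}
Let $\K^\alpha=\mathrm R\shom_{\R_i}(\D_{L_i}(0),V^\alpha\D_{L_j})$. The quotients $\K^\alpha/\K^\gamma$ are shifted perverse sheaves with an action of $\theta$, and $\Pp_\alpha$ is the generalised eigenspace of eigenvalue $\alpha$ in each. There are no negative extensions between perverse sheaves, so by completeness these inclusions lift uniquely to $\Pp_\alpha\to\K^\alpha$.

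The resulting map $\bigoplus_\alpha\Pp_\alpha\otimes\C\ps\hbar\to\K^0$ is an isomorphism modulo $\hbar$. Its source is complete because $\Pp_\alpha$ is constructible, so it is an isomorphism. The same argument modulo $\rho$ gives \eqref{dec}, since the de Rham complex of a holonomic module commutes with adding a holomorphic parameter.
\end{proof}

\subsection{Asymptotic expansions}

For $u\in G_f$ put $u^\dagger=\overline{u(x,-\hbar)}$, so that $uv^\dagger$ contains the oscillating factor $e^{f/\hbar-\bar f/\bar\hbar}$. Put $\ell=\log|\hbar|^2$.
\begin{itemize}
\item[(V3)] For $u\in V^\alpha$, $v\in V^\gamma$ and a test form $\chi$, the integral $\int uv^\dagger\chi$ has an asymptotic expansion as $\hbar\to0$, which may be differentiated termwise. Its monomials are $\hbar^a\bar\hbar^b\ell^k$ with $a\ge\alpha$, $b\ge\gamma$, $a-b\in\Z$ and $k$ bounded.
\end{itemize}
This is the Fourier transform of Barlet's expansion of fibre integrals \cite{Ba,BM}. The bounds on $a$ and $b$ follow from the nilpotence of $N$ and the finite generation of $V^\alpha$.

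For $\gamma=\alpha$, the coefficient of $|\hbar|^{2\alpha}\ell^0$ is a distribution-valued sesquilinear pairing $h_\alpha$ on $\gr^\alpha G_f$. Since $\theta\ell=1$, the terms with $a=b=\alpha$ add up to $|\hbar|^{2\alpha}h_\alpha(e^{\ell N}u,v)$.

\section{Complex conjugation}\label{s4}

In this section we fix $\lambda\in\Ss$, let $\e\in(0,1]$ be real, and put $\hbar=\e\lambda$. Let $\KK$ be the ring of functions of $\e$ which are $O(\e^{-r})$ for some $r$, modulo those which are $O(\e^\infty)$. Borel summation embeds $\kk[\ell]$ in $\KK$, with $\ell=\log\e^2$. We write $\W$ for the fibre of $\W^\Ss$ at $\lambda$, and $\W^\dagger$ for the complex conjugate of its fibre at $-\lambda$. Tensor products are algebraic and taken over $\C\ls\e$.

\subsection{Microfunctions}

Identify a chart with an open set of the real cotangent bundle by $\xi\mapsto2\,\mathrm{Im}(\xi\,dx/\lambda)$. Let $\Cc$ be the sheaf on it of semiclassical microfunctions: tempered families of distributions, taken modulo those with no semiclassical wavefront set in the given open set. We use the standard calculus \cite{Zw}. Holomorphic and antiholomorphic symbols act as commuting pseudodifferential operators, so $\Cc$ is a module over $\W\otimes\W^\dagger\otimes\KK$. Forming the Lagrangian distribution $uv^\dagger$ defines a morphism $S_i:G_{f_i}\otimes G_{f_i}^\dagger\to\Cc$.

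\begin{proposition}\label{glue}
These sheaves glue to a $\W\otimes\W^\dagger\otimes\KK$-module $\Cc$ on $\Lambda$, and the $S_i$ glue to morphisms $S_i:\D_{L_i}\otimes\D_{L_i}^\dagger\to\Cc$.
\end{proposition}
\begin{proof}
To the operator $T$ of \eqref{T} attach the elliptic Fourier integral operator with real phase
\[\mathbf Tw=(2\pi\e)^{-n}\int\kappa\kappa^\dagger\,e^{g/\hbar-\bar g/\bar\hbar}\,w(y)\,|dy\wedge d\bar y|.\]
The relation $\Phi(a)T=Ta$ is an identity between kernels, so $\mathbf T$ intertwines the actions through $\Phi\otimes\Phi^\dagger$.

We claim that $\mathbf T(uv^\dagger)=(Tu)(Tv)^\dagger$ for $u,v\in G_{f_i}$ and all $i$. By the holomorphic Morse lemma, the phase is its critical value plus $\sum(y_k^2/2\hbar-\bar y_k^2/2\bar\hbar)$, and the real Jacobian is the holomorphic one times its conjugate. The stationary phase expansion for this phase is $(2\pi\e)^n$ times
\[\exp\Big(-\tfrac\hbar2\sum\partial_{y_k}^2\Big)\exp\Big(\tfrac{\bar\hbar}2\sum\partial_{\bar y_k}^2\Big)\Big|_{y=0}.\]
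It therefore factors as claimed. For a general change of chart, we locally compose two such operators.

An elliptic Fourier integral operator with these two properties is unique. Indeed, the quotient of two of them is, up to a constant phase, a pseudodifferential operator commuting with $x,\bar x,\xi,\bar\xi$. So it is a scalar in $\KK$, and it equals $1$ because it fixes some $S_i$. By uniqueness, the local operators $\mathbf T_{ab}$ agree along $\Lambda$ and satisfy $\mathbf T_{ab}\mathbf T_{bc}=w_{abc}w_{abc}^\dagger\mathbf T_{ac}$. The signs and $\beta$ cancel against their conjugates.
\end{proof}

Put $\mathscr B_{ij}=\mathrm R\shom_{\W\otimes\W^\dagger}(\D_{L_i}\otimes\D_{L_j}^\dagger,\Cc)$.

\begin{proposition}\label{bimod}
Composition with $S_j$ and with $S_i$ gives quasi-isomorphisms
\[\mathscr A_{ij}\otimes\KK\longrightarrow\mathscr B_{ij}\longleftarrow\mathscr A_{ji}^\dagger\otimes\KK.\]
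\end{proposition}
\begin{proof}
By symmetry we treat the first map, in a chart adapted to $L_j$. There $\mathscr B_{ij}$ is the complex of forms with coefficients in $\Cc$ and differential $\bar\partial+\partial-\partial f_i/\hbar$. Let $\Oo^{\mathrm{as}}$ be the sheaf of families of holomorphic functions which are locally uniformly $O(\e^{-r})$ for some $r$, modulo $O(\e^\infty)$.

\emph{Step 1: along the zero section, the $\bar\partial$-complex of $\Cc$ resolves $\Oo^{\mathrm{as}}$.} Let $w$ be a compactly supported family which is $\bar\partial$-closed microlocally near $(x_0,0)$. Apply a Fourier multiplier $\chi(\e D)$, with $\chi$ radial, of small support and equal to $1$ near $0$. This does not change the germ and commutes with $\bar\partial$. The result is smooth, with derivatives of polynomial growth in $\e^{-1}$, and is $\bar\partial$-closed modulo $O(\e^\infty)$ near $x_0$. The homotopy operator of the Dolbeault lemma shows that it is exact in positive degree, and holomorphic in degree zero, modulo $O(\e^\infty)$. Finally, $\Oo^{\mathrm{as}}\to\Cc$ is injective, because by the mean value property $\chi(\e D)$ fixes holomorphic families locally, modulo $O(\e^\infty)$.

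\emph{Step 2: base change.} Put $f=-f_i$. It remains to show that $\DR(G_f)\otimes\KK\to\DR(\Oo^{\mathrm{as}}e^{f/\hbar})$ is a quasi-isomorphism. Let $\mathsf B$ be the Banach algebra of bounded functions on $(0,1]$, let $t\in\mathsf B$ be the coordinate, and let $\Oo^{\mathsf B}$ be the sheaf of $\mathsf B$-valued holomorphic functions. By Borel's lemma, $\KK$ and $\Oo^{\mathrm{as}}$ are the cokernels of the injective map $\e-t$ on $\mathsf B\ls\e$ and $\Oo^{\mathsf B}\ls\e$. So we may replace them by the latter.

Let $\K'$ be the subcomplex of $\DR(V^0G_f)$ with bounded poles from the proof of Lemma \ref{lattice}, and let $\K''$ be its $\Oo^{\mathsf B}\ps\e$-span. Our map is the localisation of $\K'\otimes_{\C\ps\e}\mathsf B\ps\e\to\K''$. Both sides are derived complete, the first by the proof of Lemma \ref{split}. So we may reduce modulo $\e$.

A stalk of $\K'/\e$ is a complex $Q$ of finite $\C\{x\}$-modules, hence of DFS spaces, with continuous differential and finite-dimensional cohomology. In particular the differentials have closed range. Bounded sets lift along surjections of DFS spaces. It follows that $\Oo^{\mathsf B}$ is flat over $\Oo$, that the stalk of $\K''/\e$ is the complex of bounded families in $Q$, and that its cohomology is $H(Q)\otimes\mathsf B$.
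\end{proof}

\subsection{The induced pairing}

Proposition \ref{bimod} gives $\mathscr B_{ii}=\KK_{L_i}$. So $a\otimes c^\dagger\mapsto S_j\circ(a\otimes c^\dagger)$ is a global pairing $\mathscr A_{ij}\otimes\mathscr A_{ij}^\dagger\to\KK_{L_i}$.

\begin{proposition}\label{pairing}
For $\alpha,\gamma\in[0,1)$, this pairing vanishes on $\Pp_\alpha\otimes\Pp_\gamma^\dagger$ unless $\alpha=\gamma$. In that case, in any chart adapted to $L_i$, it is induced by $\e^{2\alpha}h_\alpha(e^{\ell N}\cdot,\cdot)$. In particular, the $h_\alpha$ induce a global pairing $\Pp_\alpha\otimes\overline{\Pp_\alpha}\to\C_{L_i}$.
\end{proposition}
\begin{proof}
These pairings are morphisms from a perverse sheaf to the Verdier dual of another, so the claim is local. For a vector space $M$, let $\mathfrak D(M)$ be the sheaf of all linear maps from test forms to $M$. Its de Rham complex resolves the constant sheaf $M$, by the Poincar\'e lemma with compact supports.

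Integration against test forms defines a morphism $\Cc|_{L_i}\to\mathfrak D(\KK)$. On de Rham complexes it induces the identification $\mathscr B_{ii}=\KK_{L_i}$. Hence our pairing is induced by $(u,v)\mapsto uv^\dagger\in\mathfrak D(\KK)$.

By (V3), this factors through $\mathfrak D(\mathsf N)$, where $\mathsf N$ is the space of formal expansions. The factorisation carries the two actions of $\theta$ to $\hbar\partial_\hbar$ and $\bar\hbar\partial_{\bar\hbar}$. So on $\Pp_\alpha\otimes\Pp_\gamma^\dagger$ the pairing takes values in the joint generalised eigenspace of eigenvalues $(\alpha,\gamma)$. This is zero for $\alpha\ne\gamma$, and is spanned by the $|\hbar|^{2\alpha}\ell^k$ for $\alpha=\gamma$. The projection onto it is $|\hbar|^{2\alpha}h_\alpha(e^{\ell N}\cdot,\cdot)$. The last assertion follows because $\C[\ell]\to\KK$ is injective.
\end{proof}

\section{Twistor structures}\label{s5}

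\subsection{Twistor lines}

Let $E$ be a simple twisted complex local system on $L=L_i$. Since the twist is unitary, $E$ defines a reductive flat $\mathrm{GL}_r/\mathrm U(1)$-bundle, and so has a pluriharmonic metric \cite{Co}. This gives a family of flat $\lambda$-connections, that is, an $\R_i/\e$-module $\E_0$ over $\Delta$. Its fibres at $1$ and $0$ are $E$ and its Higgs bundle, tensored with $K_L^{1/2}$. The metric gives a perfect pairing $\Sol\E_0\otimes(\Sol\E_0)^\dagger\to O_\Ss$ over $\Ss$.

\begin{proposition}\label{line}
There are $\R_i$-bundles $\E,\E'$ over $\Delta$ lifting $\E_0$, and a lift of this pairing
\[\Sol\E\otimes(\Sol\E')^\dagger\to O_\Ss\ps\e,\]
such that $\Sol\E$ is a trivial deformation at $\lambda=1$ and at $\lambda=-1$. If $E$ is unitary, we may take $\E=\E'=\D_L(0)\,\widehat\otimes\,E$.
\end{proposition}
\begin{proof}
The unitary case is clear. In general we use the following results of Simpson \cite{Si92,Si97}. The modules $\mathcal H^p=H^p(L,\DR\End\E_0)$ are free and commute with base change. Through the pairing they extend to pure twistor structures of weight $p$, compatibly with products. For $\lambda\in\Ss$, the dg Lie algebra controlling the simple local system $E^\lambda=\Sol\E_0|_\lambda$ is formal.

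It follows that $\mathrm{ad}:\mathcal H^1\to\shom(\mathcal H^1,\mathcal H^2)$ has constant rank, and that its kernel $Z$ is a sum of copies of $\Oo(1)$. By \cite{GM}, deformations of $E^\lambda$ over $\C[\e]/\e^{k+1}$ correspond to elements $x=x_1\e+\dots+x_k\e^k$ with $x_r\in\mathcal H^1_\lambda$ and $[x,x]=0$. The cohomology of their endomorphisms is computed by $[x,-]$. Call a deformation \emph{good} if every class in $\mathcal H^1_\lambda$ lifts to it. This means that all $x_r$ lie in $Z_\lambda$. Good deformations extend to the next order.

Suppose that $\E$, $\E'$ and the pairing have been constructed modulo $\e^k$, and are good at all $\lambda\in\Ss$. The obstruction to lifting $\E$ lies in $\mathcal H^2(\Delta)$, and the lifts form a torsor under $\mathcal H^1(\Delta)$. The obstruction vanishes at every point of $\Ss$, hence vanishes. Choose a lift.

Its derived endomorphisms are computed by a complex $(\mathcal H^\bullet[\e]/\e^{k+1},\delta)$ with $\delta\equiv0$ modulo $\e$. By goodness, $\delta=\e^k\delta_k$ on $\mathcal H^1$, and $\delta_k(\lambda)=[x_k(\lambda),-]$ for $\lambda\in\Ss$. As $\mathrm{ad}$ has constant rank, $\delta_k=[v,-]$ for some $v\in\mathcal H^1(\Delta)$. Changing the lift by $-v$ makes it good on $\Ss$. Do the same for $\E'$.

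Now $\Sol\E$ and the dual of $(\Sol\E')^\dagger$ are two good lifts of one local system, so they differ by a section of $Z$ over $\Ss$. Since $H^1(\mathbf P^1,Z)=0$, we can change both lifts by sections of $Z$ so that the pairing lifts. At $\lambda=\pm1$, the lift $\Sol\E$ differs from the trivial one by an element of $Z_{\pm1}$. As $H^0(\mathbf P^1,Z)\cong Z_1\oplus Z_{-1}$, a global section removes both differences and preserves the pairing. Passing to the limit over $k$ finishes the proof.
\end{proof}

\subsection{Twistor $\mathscr D$-modules}

We use the language of \cite{Sab}, normalised so that a harmonic bundle has weight $0$. Call a triple with a nilpotent endomorphism $N$ \emph{admissible} if its associated graded for the monodromy filtration is a polarised graded Lefschetz regular twistor $\mathscr D$-module of weight $0$. The polarisation will always be given by the identity of the two underlying modules. Admissibility is then a local condition. It is preserved by tensoring with a harmonic bundle, since this commutes with nearby cycles.

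\begin{theorem}[Saito, Sabbah, Mochizuki]\label{input}
\begin{enumerate}
\item The triple $(R_F\gr^\alpha G_f,R_F\gr^\alpha G_f,h_\alpha)$, with $N=\theta-\alpha$, is admissible.
\item Let $\mathscr T$ be admissible on a compact K\"ahler manifold of dimension $n$. Then $H^p(\DR\mathscr T)$ is a twistor structure. The $k$-th graded piece of the monodromy filtration of $N$ on it is pure of weight $p-n+k$.
\end{enumerate}
\end{theorem}

We indicate the sources. For (1), regard $\e$ as a complex coordinate. The rank one harmonic bundle with Higgs field $d(f/\e)$ extends across $\e=0$ to a polarised wild twistor $\mathscr D$-module \cite[Theorem 19.1.3]{Mo11}; see also \cite[\S3]{SY}. Its localisation is generated by $e^{f/\e\lambda}$, with pairing $uv^\dagger$. Its $V$-filtration along $\e=0$ is the Rees construction on Saito's, by uniqueness. The pairing on its nearby cycles is the residue of the Mellin transform of $uv^\dagger$, which is $h_\alpha$ by (V3). So our triple consists of nearby cycles of a polarised module, and has the required Lefschetz property by the definition of such modules. The graded pieces are Rees modules, so their Higgs fields are nilpotent. They therefore correspond to tame harmonic bundles, and are regular \cite{Mo07}.

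For (2), the hard Lefschetz theorem with polarisations \cite[Theorem 1.7]{Mo22} makes the first page of the weight spectral sequence a polarised bigraded Lefschetz structure with differential. Its cohomology is again one, and the sequence degenerates at the second page by weights. This is the argument of \cite[4.2.2 and 5.3.4]{Sa88}, in the twistor form of \cite{Sab}.

We also need a weak form of the usual nilpotent orbit argument.

\begin{lemma}\label{orbit}
Let $(H_\pm,\tau)$ be a twistor structure over $\C$. Let $N$ be a nilpotent endomorphism over $\Ss$ such that $\lambda^{\pm1}N$ preserves $H_\pm$. Suppose that the $k$-th graded piece of its monodromy filtration is pure of weight $w+k$ for all $k$. Then $(H_\pm,e^{\ell N}\tau)$ is pure of weight $w$ for all real $\ell$ with $|\ell|$ large.
\end{lemma}
\begin{proof}
Split the filtration on each disc and rescale the $k$-th piece by $\ell^{k/2}$. As $|\ell|\to\infty$, the gluing map converges to $e^{\gr N}\gr\tau$. By the Lefschetz decomposition, the limit bundle is a sum of twists by $\Oo(w)$ of symmetric powers of the non-split extension of $\Oo(1)$ by $\Oo(-1)$. This extension is $\Oo^2$, and purity is an open condition.
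\end{proof}

\subsection{Purity}

Choose a simple twisted complex local system $E_i$ on each $L_i$, and $\E_i,\E_i'$ as in Proposition \ref{line}. Let $A$ be the dg category over $P_+$ with
\[A(i,j)=\RHom_{\W^\Delta}(\E_i[\e^{-1}],\E_j[\e^{-1}])[\rho]=\mathrm R\Gamma(\K(\E_i,\E_j))[\rho^{-1}].\]
Define $A'$ in the same way from the $\E_i'$. By the Spencer resolutions, the derived fibres of $A$ and $A'$ are the dg categories spanned by the fibres of these modules.

Over $\Ss$, use \eqref{dec} to pair $\K(\E_i,\E_j)$ with $\K(\E_i',\E_j')^\dagger$. On $\e^{-\alpha}\Pp_\alpha$ take $h_\alpha(e^{\ell N}\cdot,\cdot)$, and on the local systems take the pairings of Proposition \ref{line}. Integration over $L_i$ gives
\[\langle\,,\rangle:\mathrm R\Gamma(\K(\E_i,\E_j))\otimes\mathrm R\Gamma(\K(\E_i',\E_j'))^\dagger\to O_\Ss\ps\rho[\ell][-2n].\]

\begin{proposition}\label{pure}
The cohomologies of $A$ and $A'$ are free of finite rank over $P_+$, and $\langle\,,\rangle$ is perfect over $P_0[\ell]$. For $\ell=\ell_0$ real with $|\ell_0|$ large, it glues $H^pA(i,j)$ and the dual of $H^{2n-p}A'(i,j)^\dagger$ to a pure twistor structure of weight $p-n$.
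\end{proposition}
\begin{proof}
\emph{Step 1: reduction modulo $\rho$.} By \eqref{grV}, the module $\mathscr N_\alpha$ of \eqref{Nalpha} is locally the tensor product of $R_F\gr^\alpha G_f$ with a harmonic bundle. Locally it thus has a pairing, an operator $\lambda N$, and an identification with its analogue for the $\E'$.

These local data agree on overlaps, as can be checked at each $\lambda\in\Ss$. There $\mathscr N_\alpha$ is a regular holonomic $\mathscr D$-module with de Rham complex $\Pp_\alpha\otimes\shom(E_i^\lambda,E_j^\lambda)$. This description is global, and it accounts for $N$ and for the identification. The pairing on de Rham complexes is global by Proposition \ref{pairing}, and it determines the distribution-valued pairing by \cite{Kas}.

We obtain a triple on $L_i$, which is admissible by Theorem \ref{input}(1). By Theorem \ref{input}(2), the modules $H^p_0=\bigoplus_\alpha H^p(\DR\mathscr N_\alpha)$ are free of finite rank over $O_\Delta$, and the reduction of $\langle\,,\rangle$ is perfect. By Lemma \ref{orbit}, at $\ell=\ell_0$ it defines a pure structure of weight $p-n$ on $H_0^p$.

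\emph{Step 2: lifting.} By completeness, $\mathrm R\Gamma(\K(\E_i,\E_j))$ is represented by a complex $(H_0^\bullet\ps\rho,\delta)$ with $\delta\equiv0$ modulo $\rho$. Similarly we have $\delta'$ for the $\E'$. These complexes commute with restriction to $\Ss$ and to points, as one checks modulo $\rho$. Represent $\langle\,,\rangle$ at $\ell=\ell_0$ by a map of complexes. It is perfect in each degree, so it turns $(H_0^\bullet\ps\rho,\delta)$ into a complex of twistor structures over $\C\ps\rho$. Its $p$-th term is pure of weight $p-n$, since this holds modulo $\rho$.

Hence $\delta$ is a matrix of polynomials of degree at most one in $\lambda$. At $\lambda=\pm1$ the local systems $\Sol\E_i$ and $\Sol\E_j$ are trivial deformations. By \eqref{dec} the cohomology there is free over $\C\ps\rho$, so $\delta(\pm1)=0$. Therefore $\delta=0$, and $\delta'=0$ because it is adjoint to $\delta$. Finally, the pairing depends on $\ell$ through the invertible operator $e^{\ell N}$, so it is perfect over $P_0[\ell]$.
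\end{proof}

\begin{lemma}\label{serre}
The module $H^{2n}A'(i,i)$ has rank one, with a generator on which the trace $\int_{L_i}\tr$ over $\Ss$ takes a value $\lambda^{-n}(1+O(\rho))$. The composition $H^pA'(j,i)\otimes H^{2n-p}A'(i,j)\to H^{2n}A'(i,i)$ is perfect over $P_+$.
\end{lemma}
\begin{proof}
For $i=j$ we have $f=0$, and the reduction modulo $\rho$ is the $\lambda$-de Rham complex of $\End(\E_i'/\e)$. Since $E_i$ is simple, its top cohomology is generated by $\lambda^{-n}$ times a volume form. This proves the first claim.

By the Weierstrass and Puiseux theorems, a non-unit of $P_+$ vanishes under a substitution $\rho=s^d$, $\lambda=\lambda(s)\in\C\ps s$ with $\lambda(0)\in\Delta$. So it is enough to prove perfectness at these points. If $\lambda(s)=0$, the algebroid specialises to $\Oo_X\ls s$. Otherwise it specialises to the base change of $\W$ along the finite extension $\C\ls s$ of $\C\ls\hbar$ given by $\hbar=\e\lambda(s)$.

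In both cases our modules have coherent lattices with compact support. For such modules there is a functorial Serre duality between $\Ext^p(M,M')$ and $\Ext^{2n-p}(M',M)$ \cite[\S3.3 and \S6.2]{KS}; it passes to finite extensions of scalars by taking direct summands. By functoriality it is composition followed by a linear form on $\Ext^{2n}(M,M)$. That space is a line by the first claim.
\end{proof}

\section{Formality}\label{s6}

\subsection{Complex coefficients}

\begin{theorem}\label{main}
The dg category $A$ is quasi-isomorphic to $H\otimes P_+$ for a graded $\kk$-linear category $H$.
\end{theorem}
\begin{proof}
We apply Proposition \ref{crit} to $A_+=A$ and $A_-=(A'^\dagger)^{\mathrm{op}}$. For $b\in H^pA'(j,i)$, define $\tau(b^\dagger)\in H^pA(i,j)\otimes P_0[\ell]$ by
\begin{equation}\label{tau}
\langle\tau(b^\dagger),c\rangle=\Big(\int_{L_i}\tr(b\circ c)\Big)^\dagger\qquad\text{for all }c\in H^{2n-p}A'(i,j).
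\end{equation}
By Proposition \ref{pure} and Lemma \ref{serre}, $\tau$ is an isomorphism. At $\ell=\ell_0$, the structure it defines is that of Proposition \ref{pure} tensored with a line whose gluing function is $\pm\lambda^n(1+O(\rho))$. So it is pure of weight $p$, which is condition (1).

Fix $\lambda\in\Ss$. Let $M_i$ be the fibre of $\E_i[\e^{-1}]$ at $\lambda$, and $M_i'$ the fibre of $\E_i'[\e^{-1}]$ at $-\lambda$. Combining $S_i$ with the pairing of local systems gives $S_i:M_i\otimes M_i'^\dagger\to\Cc$. Using injective resolutions, the complexes
\[B(i,j)=\RHom_{\W\otimes\W^\dagger}(M_i\otimes M_j'^\dagger,\Cc)\]
form a dg bimodule over the fibres of $A_+$ and $A_-$, with scalars extended to $\KK$. By Proposition \ref{bimod} and compactness, both actions on the cocycles $S_i\in B(i,i)$ are quasi-isomorphisms onto $B$. Such a bimodule defines a quasi-isomorphism between the two dg categories. On cohomology it sends $b^\dagger$ to the class $a$ with $S_j\circ(a\otimes1)=S_i\circ(1\otimes b^\dagger)$.

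Compose this equation with $1\otimes c^\dagger$. We obtain $S_j\circ(a\otimes c^\dagger)=S_i\circ(1\otimes(b\circ c)^\dagger)$ in $H^{2n}B(i,i)$. Now take the trace and integrate over $L_i$. By Proposition \ref{pairing}, the left side becomes $\langle a,c\rangle$; the factor $\e^{2\alpha}$ cancels the two factors $\e^{-\alpha}$ in \eqref{dec}. The right side becomes that of \eqref{tau}. So $a=\tau(b^\dagger)$, which is condition (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{higgs} and \ref{corr}]
For simple $E$, let $\mathscr H_E$ be the fibre at $\lambda=0$ of the module $\E$ of Proposition \ref{line}. This choice involves only $L$ and $E$. For semisimple $E$, take direct sums. Part (1) of Theorem \ref{higgs} holds because $\xi/\e$ acts on $\E_0|_{\lambda=0}$ by the Higgs field.

The fibres of $A$ at $\lambda=0$ and $\lambda=1$ are the categories spanned by the $\mathscr H_{E_i}$ and by the $\D_{E_i}$, over $\kk$. By Theorem \ref{main}, both are quasi-isomorphic to $H$. Adding finite direct sums preserves quasi-isomorphisms, so Theorem \ref{corr} follows. Lemma \ref{finite} then gives part (2) of Theorem \ref{higgs}.
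\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
Represent $-\eta$ by a fractional power $\mathscr L$ of a line bundle. This is a line bundle twisted by a cocycle $\beta$ of roots of unity, and tensoring with it is an equivalence onto $\beta$-twisted sheaves. By the $\partial\bar\partial$-lemma on $L$, we can rescale the metric on $\mathscr F$ so that $\mathscr F\otimes\mathscr L\otimes K_L^{-1/2}$ is flat. So $(\mathscr F\otimes\mathscr L)\ps\e=\mathscr H_E$ for a unitary $E$. By Theorem \ref{higgs}, our category is formal after extending scalars to $\C\ls\e$, and Lemma \ref{finite} applies.
\end{proof}

\subsection{Coefficients in $\C\ls\hbar$}

\begin{proof}[Proof of Theorem \ref{dq}]
By Lemma \ref{finite}, we may consider finitely many absolutely simple local systems over a finite extension $\mathbf F$ of $\C\ls\hbar$. Their transition matrices on a finite good cover form an $\mathbf F$-point of a complex affine scheme of finite type. Let $\mathrm{Spec}\,R$ be the closure of the image of this point. It is integral, and the point lies in each of its non-empty open subsets, so we may shrink it freely. In particular, we may assume that its complex points give simple local systems.

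The universal local systems define a dg category $A_R$ over $R\otimes\mathbf F$, with a derivation extending $\theta$ on $\mathbf F$. By Lemma \ref{split}, its cohomology is finitely generated. Its fibres at complex points of $\mathrm{Spec}\,R$ are formal by Theorem \ref{main} and Lemma \ref{finite}.

Any finitely generated $R\otimes\mathbf F$-module with a compatible action of $\theta$ becomes locally free after shrinking $\mathrm{Spec}\,R$. Indeed, its Fitting ideals are stable under $\theta$, and a $\theta$-stable ideal is extended from $R$ because $\mathbf F^\theta=\C$. We apply this to the cohomology of $A_R$, and then to the cokernel of the Hochschild differential in arity $k$ and degree $2-k$.

Suppose $m_3,\dots,m_{k-1}$ have been removed from a minimal model of $A_R$. By (K1), the image of $m_k$ in that cokernel vanishes at all complex points. These are Zariski dense in $\mathrm{Spec}(R\otimes\mathbf F)$, so the image is zero, and $m_k$ can be removed too. Specialising to the original $\mathbf F$-point, we see that $m_3,\dots,m_k$ can be removed there for every $k$. By (K1) and (K2), that fibre is formal.
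\end{proof}

\subsection{Non-formal examples}

\begin{proof}[Proof of Proposition \ref{sharp}]
In a formal category, every defined triple Massey product contains zero.

(1) Let $\iota:M'\to M$ and $p:M\to M''$ form a short exact sequence with class $\delta$. Then $\langle\delta,p,\iota\rangle$ is the coset $\pm\mathrm{id}+\mathrm{Hom}(M,M')\circ\iota$. It contains zero only if the sequence splits.

(2) Take $\beta=1$. Let $C$ be an elliptic curve with flat coordinate $z$, and $\mathscr L$ a line bundle of non-zero degree on $C$ with fibre coordinate $x$. Let $Y=\mathbf P(\Oo\oplus\mathscr L)$, and let $Y^\circ$ be the complement of its zero and infinity sections. Take two copies of a small neighbourhood of $Y$ in $T^*Y$. Plumb each of the two sections to the opposite section of the other copy, using the fibrewise Fourier transform $T^*\mathscr L\cong T^*\mathscr L^{-1}$. This gives a symplectic manifold $\pi:X\to C$, containing two copies $L_1,L_2$ of $Y$ which meet cleanly along two curves. The Fourier transform commutes with transposition on half-forms, and there are no triple overlaps. So $\W$ is the sheaf of algebras glued by it.

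The Atiyah algebroid $\mathfrak a$ of $\mathscr L$ acts on half-forms on $Y$ by the operators which kill $\sqrt{dz\,dx/x}$. Locally these are generated by $\partial_z$ and $x\partial_x+\frac12$. The Fourier transform matches the actions on the two copies, so we may set $\mathscr M=\W/\W\mathfrak a$. This module has multiplicity one along $L_1$ and $L_2$, with monodromy $-1$ around the two curves. A subquotient supported on a single $L_i$ would have trivial monodromy there. Hence $\mathscr M$ is simple.

The Chevalley--Eilenberg complex of $\mathfrak a$ resolves $\mathscr M$. Therefore $\pi^*:H^\bullet(C)\to\Ext^\bullet(\mathscr M,\mathscr M)$ factors through the cohomology of $\mathfrak a$, in which $c_1(\mathscr L)$ vanishes. For a basis $a,b$ of $H^1(C)$ we thus have $ab=0$ in $\Ext^2(\mathscr M,\mathscr M)$, and $\langle a,a,b\rangle$ is defined.

Restriction to $Y^\circ\subset L_1$ is a morphism of dg algebras $\RHom(\mathscr M,\mathscr M)\to\mathrm R\Gamma(Y^\circ,\C\ls\hbar)$. The space $Y^\circ$ is homotopy equivalent to a Heisenberg nilmanifold, on which $\langle a,a,b\rangle$ does not contain zero. So $\RHom(\mathscr M,\mathscr M)$ is not formal.
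\end{proof}

\end{document}
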